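\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ssection}[1]{\bigskip\begin{center}{\sc #1}\bigskip\end{center}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Holonomy, Hodge numbers, and derived equivalence.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a derived equivalence between products of abelian varieties, irreducible symplectic varieties and Calabi--Yau varieties acts on cohomology as a tensor product of isomorphisms between factors of equal dimension and type. It follows that, among simply connected projective manifolds with trivial canonical bundle, the shape of the Beauville--Bogomolov decomposition and the algebra $H^*(X,\cO_X)$ are derived invariants, in every dimension. We deduce the invariance of all Hodge numbers when the Calabi--Yau factors have dimension at most five, and we determine the Fourier--Mukai partners of a product of K3 surfaces.
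\end{abstract}

\ssection{Introduction.}

A variety loses much of its geometry on passage to its derived category, and it is a long-standing problem to say what survives. The loss is greatest when the canonical bundle is trivial, for then the Serre functor is a shift, and records only the dimension. On the other hand, these are varieties about whose structure differential geometry has a great deal to say. After a finite \'etale cover, each is a product of an abelian variety, irreducible symplectic varieties, and Calabi--Yau varieties, the factors reflecting the holonomy of a Ricci-flat metric \cite{Be}.

Huybrechts and Nieper-Wisskirchen asked whether this decomposition is seen by the derived category \cite{HN}. They proved that the class of abelian varieties and the class of irreducible symplectic varieties are closed under derived equivalence, and they treated products of irreducible symplectic varieties. Their question is bound up with the expectation that Hodge numbers are derived invariants in characteristic zero, and with Abuaf's conjecture that the graded algebra $H^*(X,\cO_X)$ is one \cite{Ab}. The invariance of $h^{0,1}$ is a theorem of Popa and Schnell \cite{PS}. Abuaf's conjecture holds in dimension at most four \cite{Ab}, and Taelman has proved the invariance of the Hodge structures of irreducible symplectic varieties \cite{Ta}. The results on symplectic varieties come from Hochschild cohomology in degree two. For a Calabi--Yau factor, that group may be zero.

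In this paper we prove that the type of the decomposition is invariant for arbitrary products. Call a variety \emph{split} if it is itself a product of factors of the three kinds above. Every simply connected projective manifold with trivial canonical bundle is split. We show that a derived equivalence between split varieties matches their factors, preserving dimension and type, and that the map it induces on rational cohomology is a tensor product of isomorphisms between the cohomologies of matching factors (Theorem \ref{main}). Abuaf's conjecture for pairs of split varieties follows at once. When only $X$ is assumed split, we show that $H^*(X,\cO_X)$ embeds in $H^*(Y,\cO_Y)$ for every Fourier--Mukai partner $Y$, and that the two algebras are isomorphic if the simply connected factors of $X$ have dimension at most five (Theorem \ref{partner}).

Our tool is a pair of algebras of operators on $H^*(X,\CC)$: the whole Hochschild cohomology algebra, and its complex conjugate. Either algebra alone might have derivations which mix the factors of a product. We show that an operator which normalises both cannot do so. The idea of combining the action of Hochschild cohomology with complex conjugation is used, in degree two, by Taelman \cite{Ta}. The idea of comparing tensor decompositions of a graded algebra through their gradings goes back to Body and Douglas \cite{BD}.

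Two matters are left open. We say nothing when neither variety is split. And although matching factors have isomorphic Hochschild structures, we prove them derived equivalent only when they are K3 surfaces.

The first section introduces the two algebras, and collects the results we quote. In the second, we examine a single simply connected factor. In the third, we study operators normalising both algebras, and prove the factorisation theorem. The fourth concerns partners which are not assumed split. The fifth contains applications to Hodge numbers and to K3 surfaces.

\ssection{1. Two algebras of operators.}

Varieties are smooth, connected and projective over $\CC$. Equivalences are exact and $\CC$-linear. We regard cohomology as a super vector space, by the parity of its degree. Tensor products of operators obey the Koszul sign rule, and $[\,,\,]$ is the supercommutator. An operator $D$ \emph{normalises} a space of operators $V$ if $[D,V]\subset V$.

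A \emph{Calabi--Yau variety} is a simply connected variety of dimension $n\geq 3$, with trivial canonical bundle, and with $H^k(\cO)=0$ for $0<k<n$. An \emph{irreducible symplectic variety} is a simply connected variety whose space of holomorphic two-forms is spanned by a symplectic form. If its dimension is $2m$, then $H^*(\cO)\cong\CC[\alpha]/(\alpha^{m+1})$, with $\alpha$ of degree two \cite{Be}.

\begin{defn}
A variety is \emph{prime} if it is Calabi--Yau or irreducible symplectic; these are the two \emph{types} of prime variety. A variety is \emph{split} if it has the form
$$X=X_0\times X_1\times\dots\times X_r,$$
where $X_0$ is an abelian variety, possibly a point, and $X_1,\dots,X_r$ are prime.
\end{defn}

The decomposition theorem says that a variety with trivial canonical bundle has a split finite \'etale cover \cite{Be}.

Let $X$ be a variety of dimension $n$ with trivial canonical bundle, and let $\Omega$ be a holomorphic volume form. Put $M=M(X)=H^*(X,\CC)$, and grade this space by
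$$M^j=\bigoplus_{n-p+q=j}H^{p,q}(X),\qquad 0\leq j\leq 2n.$$
Thus $M^0=\CC\Omega$, and complex conjugation exchanges $M^j$ with $M^{2n-j}$. The graded commutative algebra
$$R=R(X)=\bigoplus_{a,b}R^{a,b},\qquad R^{a,b}=H^b(X,\Lambda^aT_X),\qquad R^k=\bigoplus_{a+b=k}R^{a,b},$$
acts on $M$ by contraction, with $R^{a,b}$ carrying $H^{p,q}$ to $H^{p-a,q+b}$. Contraction with $\Omega$ identifies $\Lambda^aT_X$ with $\Omega_X^{n-a}$, so $x\mapsto x\Omega$ is an isomorphism $R^k\rightarrow M^k$. We therefore think of $R$ as a subalgebra of $\End(M)$. It contains $H^*(X,\cO_X)=R^{0,*}$.

For an operator $D$, define $\ov D$ by $\ov D(v)=\ov{D(\ov v)}$. Our second algebra is $\ov R$. It lowers the grading, and $M$ is a free $\ov R$-module with generator $\ov\Omega$.

By a \emph{duality algebra of top degree $d$} we mean a finite dimensional graded commutative algebra $A=A^0\oplus\dots\oplus A^d$, with $A^0$ and $A^d$ one dimensional, whose multiplication maps $A^k\times A^{d-k}\rightarrow A^d$ are perfect pairings. Equivalently, $A$ is connected and its socle is the line $A^d$. The socle of a tensor product is the tensor product of the socles, so a graded tensor factor of a duality algebra is a duality algebra. By Serre duality, $R$ and $R^{0,*}$ are duality algebras, of top degrees $2n$ and $n$.

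The K\"unneth formula gives
$$M(X\times X')=M(X)\otimes M(X'),\qquad R(X\times X')=R(X)\otimes R(X'),$$
compatibly with the actions and with conjugation. If $X$ is abelian, then $R$ is the exterior algebra on $R^1$. If $X$ is prime, then $R^1\cong H^{n,1}\oplus H^{n-1,0}=0$.

Now let $\Phi:D^b(X)\rightarrow D^b(Y)$ be an equivalence. It is a Fourier--Mukai transform \cite{Or}, and the Mukai vector of its kernel defines a map $\Phi^H:H^*(X,\QQ)\rightarrow H^*(Y,\QQ)$. We need the following facts.

\begin{itemize}
\item[(F1)] \emph{The variety $Y$ has dimension $n$ and trivial canonical bundle. The map $\Phi^H$ is an isomorphism, and carries $M^j(X)$ to $M^j(Y)$. It preserves the Mukai pairing, given for $v$ of cohomological degree $d$ by $\langle v,w\rangle=(\sqrt{-1})^{d}\int v\wedge w$.} See \cite{Hu}, Chapters 4 and 5.

\item[(F2)] \emph{Conjugation by $\Phi^H$ carries $R^k(X)$ onto $R^k(Y)$, for every $k$.} Indeed, $\Phi$ induces compatible isomorphisms of Hochschild cohomology and of Hochschild homology. The Hochschild--Kostant--Rosenberg isomorphisms, corrected by the square root of the Todd class, identify these with the algebra $R$ and its module $M$ (\cite{CRV}; for trivial canonical bundle, also \cite{HN}). They identify the map on Hochschild homology with $\Phi^H$ \cite{MS}.

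\item[(F3)] \emph{The Mukai vectors of classes in $K^0_{top}(X)\oplus K^1_{top}(X)$ form a lattice $K(X)$ in $H^*(X,\QQ)$. We have $K(X\times X')=K(X)\otimes K(X')$, and $\Phi^HK(X)=K(Y)$.} These are the K\"unneth and Riemann--Roch theorems of topological K-theory; see \cite{At}, \cite{AH}.
\end{itemize}

Let $\omega$ be the class of an ample line bundle, and let $L$ be cup product with $\omega$. Tensoring with the line bundle is an autoequivalence, which acts on $M$ by the unipotent operator $e^L$. Applying (F2) and taking logarithms, we see that $L$ normalises each $R^k$. Since $L\Omega=0$, we have
\begin{equation}\label{lef}
[L,x]\,\Omega=L(x\Omega)\qquad (x\in R).
\end{equation}
In particular $\ad L$ carries $R^{a,b}$ to $R^{a-1,b+1}$.

\begin{lem}\label{generate}
The algebras $R$ and $\ov R$ generate $\End(M)$.
\end{lem}

\begin{proof}
Let $v=x\Omega$ be nonzero. Multiplying by an element of $R$ dual to the lowest homogeneous component of $x$, we carry $v$ to a nonzero element of $M^{2n}=\CC\ov\Omega$. As $\ov R\,\ov\Omega=M$, the algebra generated by $R$ and $\ov R$ acts irreducibly. Burnside's theorem completes the proof.
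\end{proof}

Call an element $x\in R^2$ \emph{null} if $\ov x\,x\,\Omega=0$. This property is preserved by $\Phi^H$, which is real and carries $M^0$ to $M^0$. An element of $R^2(X)$ is null if and only if it is null as an element of $R^2(X\times X')$.

\begin{lem}\label{null}
Every element of $R^{0,2}$ is null. If $x\in R^{1,1}$ is nonzero and $[L,x]=0$, then $x$ is not null.
\end{lem}

\begin{proof}
If $x\in R^{0,2}$, then $x\Omega$ has type $(n,2)$, and $\ov x$ is cup product with a class of type $(2,0)$. So $x$ is null.

An element $x\in R^{1,1}=H^1(X,T_X)$ acts on the cohomology ring as an even derivation, and hence so does $\ov x$. The product $x\Omega\wedge\ov\Omega$ has type $(n-1,n+1)$, and is therefore zero. Applying $\ov x$ gives
$$(\ov x\,x\,\Omega)\wedge\ov\Omega=-\,x\Omega\wedge\ov{x\Omega}.$$
Under our hypotheses, (\ref{lef}) shows that $x\Omega$ is a nonzero primitive class of type $(n-1,1)$. The right hand side is then nonzero, by the Hodge--Riemann relations.
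\end{proof}

\ssection{2. Prime varieties.}

Throughout this section $X$ is prime, of dimension $n$.

If $X$ is irreducible symplectic, with $n=2m$, the symplectic form identifies $T_X$ with $\Omega^1_X$, and so identifies $R$ with $H^*(X,\CC)$ as a graded algebra. We recall two properties of this algebra.

\begin{itemize}
\item[(S1)] \emph{There is a nondegenerate quadratic form $Q$ on $R^2$, and a generator $t$ of $R^{4m}$, such that $x^{2m}=Q(x)^m\,t$ for $x\in R^2$} \cite{Be}, \cite{Fu}. Since $\dim R^2\geq3$, the polynomial $Q$ is irreducible.
\item[(S2)] \emph{Multiplication $\mathrm{Sym}^m R^2\rightarrow R^{2m}$ is injective} \cite{Ve}.
\end{itemize}

\begin{lem}\label{type}
The space $R^2$ contains a nonzero null element if and only if $X$ is irreducible symplectic.
\end{lem}

\begin{proof}
If $X$ is irreducible symplectic, then $R^{0,2}\neq0$. If $X$ is Calabi--Yau, then $R^{0,2}=0$ and $R^{2,0}\cong H^{n-2,0}=0$, so that $R^2=R^{1,1}$ and $[L,R^2]=0$. In both cases Lemma \ref{null} applies.
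\end{proof}

\begin{lem}\label{indec}
If $R=A\otimes B$ as a graded algebra, then $A=\CC$ or $B=\CC$.
\end{lem}

\begin{proof}
Suppose not. Then $A$ and $B$ are duality algebras, whose top degrees we may take to satisfy $0<a\leq b$ and $a+b=2n$.

Let $X$ be irreducible symplectic, with $n=2m$. As $R^1=0$, we have $R^2=A^2\oplus B^2$. For $x\in A^2$ and $y\in B^2$, the only term of $(x+y)^{2m}$ which can be nonzero is that of bidegree $(a,b)$. By (S1), the integers $a$ and $b$ are even, and
$$Q(x+y)^m=f(x)g(y)$$
for homogeneous polynomials $f$ and $g$ of positive degrees $a/2$ and $b/2$. Since $Q$ is irreducible, it divides both $f$ and $g$. But $f$ and $g$ involve disjoint sets of variables, a contradiction.

Let $X$ be Calabi--Yau, and put
$$W=\{w\in R^n\mid R^kw=0\ \text{ for }0<k<n\}.$$
For $0<k<n$, the unit class $1\in H^0(X,\CC)$ satisfies $R^k\cdot1=H^{0,k}=0$. Since $L$ normalises $R^k$, induction on $p$ gives $R^k\cdot\omega^p=0$ for all $p$. Therefore the elements $w_0,\dots,w_n\in R^n$ defined by $w_p\Omega=\omega^p$ belong to $W$. They are linearly independent. Furthermore $w_0$ spans $R^{n,0}$ and $w_n$ spans $R^{0,n}$, so $w_0w_n\neq0$. We conclude that
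\begin{equation}\label{W}
\dim W\geq n+1,\qquad W\cdot W\neq0.
\end{equation}

If $a<n$, then every element of $A$ of positive degree annihilates $W$. Thus $W\subset A^a\otimes B$, and $W\cdot W=0$.

Otherwise $a=b=n$. Let $w\in W$, and let $0<i<n$. As $A^{n-i}$ annihilates $w$, it annihilates the component of $w$ in $A^i\otimes B^{n-i}$. That component is zero, by duality in $A$. Thus $W\subset A^n\oplus B^n$, and $\dim W\leq2$.

Each case contradicts (\ref{W}).
\end{proof}

The next lemma fails for an abelian variety, where $R^1$ and $\ov{R^1}$ satisfy the relations of a Clifford algebra.

\begin{lem}\label{scalar}
An element of $R$ which normalises $\ov R$ is a scalar.
\end{lem}

\begin{proof}
The homogeneous components of such an element again normalise $\ov R$. After conjugating, it is enough to exclude a nonzero $y\in R^k$, with $k>0$, such that $\ov y$ normalises $R$.

We have $R^k\Omega=M^k=\ov{R^{2n-k}}\;\ov\Omega$. By duality in $\ov R$, there is an $x\in R^k$ with $\ov y\,x\,\Omega=\Omega$. Also $\ov y\,\Omega=0$, for reasons of degree. So $\delta=[\ov y,-]$ is a derivation of $R$ of degree $-k$, with $\delta(x)=1$.

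Suppose $k$ is even, and let $e$ be minimal with $x^e=0$. Then $0=\delta(x^e)=ex^{e-1}$, which is absurd.

Suppose $k$ is odd. Then $x^2=0$, and $\delta^2=0$ because $y^2=0$. Every $z\in R$ satisfies $z=\delta(xz)+x\delta(z)$, so $R=\ker\delta+x\ker\delta$. If $u+xu'=0$ with $u,u'\in\ker\delta$, then applying $\delta$ gives $u'=0$. Hence
$$R=\Lambda(x)\otimes\ker\delta .$$
By Lemma \ref{indec}, we have $R=\Lambda(x)$. This is impossible, since the top degree of $R$ is even.
\end{proof}

\ssection{3. Factorisation.}

Here is our principal result.

\begin{thm}\label{main}
Let $X=X_0\times\dots\times X_r$ and $Y=Y_0\times\dots\times Y_s$ be split varieties, and let $\Phi:D^b(X)\rightarrow D^b(Y)$ be an equivalence. Then $r=s$, and after renumbering $Y_1,\dots,Y_r$ the following statements hold.
\begin{enumerate}
\item We have $\dim X_i=\dim Y_i$ for all $i$. For $i\geq1$, the varieties $X_i$ and $Y_i$ have the same type.
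\item We have $\Phi^H=\phi_0\otimes\dots\otimes\phi_r$, for isomorphisms
$$\phi_i:H^*(X_i,\QQ)\rightarrow H^*(Y_i,\QQ)$$
which carry $M^j(X_i)$ onto $M^j(Y_i)$, carry $K(X_i)$ onto $K(Y_i)$, and conjugate $R^k(X_i)$ onto $R^k(Y_i)$.
\item Each $\phi_i$ multiplies the Mukai pairing by a positive rational number.
\end{enumerate}
\end{thm}

For a variety with trivial canonical bundle, let $\fg$ be the space of even operators on $M$ which normalise both $R$ and $\ov R$. It is stable under conjugation, and by (F2) it is preserved by derived equivalences. We first show that $\fg$ respects the factors of a split variety. We then apply this to the grading operators of a second decomposition.

Let $X$ be split. Write $M_i=M(X_i)$, $R_i=R(X_i)$ and $E_i=\End(M_i)$. We regard $R_i\subset E_i$ as subalgebras of $\End(M)=E_0\otimes\dots\otimes E_r$, so that $R_i=R\cap E_i$.

\begin{prop}\label{rigid}
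Every $D\in\fg$ normalises each of the algebras $R_0,\dots,R_r$.
\end{prop}

\begin{proof}
Fix $i\geq1$. Write $X=X'\times X_i$, and put $R'=R(X')$ and $E'=\End M(X')$.

Let $x\in R'$ and $y\in R_i$ be homogeneous. They act on different tensor factors, so $[x,\ov y]=0$. Applying $\ad D$, we obtain
\begin{equation}\label{jacobi}
[[D,x],\ov y]=-[x,[D,\ov y]].
\end{equation}
Since $D$ normalises $\ov R$, we have $[D,\ov y]\in\ov{R'}\otimes\ov{R_i}$. The right hand side of (\ref{jacobi}) therefore lies in $E'\otimes\ov{R_i}$. Since $D$ normalises $R$, we may write
$$[D,x]=\sum_\nu u_\nu\otimes z_\nu,$$
where the $u_\nu$ form a homogeneous basis of $R'$, and $z_\nu\in R_i$. The left hand side of (\ref{jacobi}) is then $\sum_\nu u_\nu\otimes[z_\nu,\ov y]$. Comparing the two sides, we find that $[z_\nu,\ov y]\in\ov{R_i}$ for every $\nu$ and every $y$. By Lemma \ref{scalar}, each $z_\nu$ is a scalar. Thus $D$ normalises $R'$.

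The same argument applies to $\ov D$, so $D$ normalises $\ov{R'}$. By Lemma \ref{generate} it normalises $E'$, and hence also the supercommutant of $E'$, which is $E_i$.

This holds for every $i\geq1$. The algebra $E_0$ is the supercommutant of $E_1,\dots,E_r$, so $D$ normalises it too. Finally, $D$ normalises $R\cap E_i=R_i$, for all $i\geq0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Identify $M(X)$ with $M(Y)$ by $\Phi^H$. By (F2), the algebra $R$ has two decompositions
$$R=R_0\otimes\dots\otimes R_r=S_0\otimes\dots\otimes S_s,\qquad S_j=R(Y_j).$$
Put $R_{ij}=R_i\cap S_j$.

\begin{itemize}
\item \emph{We have $S_j=\bigotimes_iR_{ij}$ and $R_i=\bigotimes_jR_{ij}$.}

Let $h_l$ be the operator which acts on the factor $M(Y_l)$, multiplying $M^k(Y_l)$ by $k$. Then $\ad h_l$ multiplies $S_l^k$ by $k$, multiplies its conjugate by $-k$, and kills the other factors. So $h_l\in\fg$. Put $D_j=\sum_{l\neq j}h_l$. The derivation $\ad D_j$ of $R$ is diagonalisable, with nonnegative eigenvalues, and its kernel is $S_j$. By Proposition \ref{rigid} it preserves each $R_i$. As the eigenvalues are nonnegative, its kernel on $R$ is the tensor product of its kernels on the $R_i$. This is the first formula.

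It follows that multiplication $\bigotimes_{i,j}R_{ij}\rightarrow R$ is bijective. Each map $\bigotimes_jR_{ij}\rightarrow R_i$ is therefore injective, and a count of dimensions shows all of them to be bijective.

\item \emph{We have $r=s$, and after renumbering $R_i=S_i$ for all $i$.}

Let $i\geq1$. By Lemma \ref{indec}, we have $R_i=R_{ij}$ for a unique $j$. If $j$ were zero, then $R_i$ would be a tensor factor, hence a quotient, of the exterior algebra $S_0$, and would be generated in degree one. But $R_i^1=0$. So $j\geq1$, and Lemma \ref{indec} applied to $Y_j$ gives $S_j=R_{ij}=R_i$. Exchanging $X$ and $Y$, we obtain a bijection between the prime factors. It follows that $R_{0j}=R_{i0}=\CC$ for $i,j\geq1$, whence $R_0=R_{00}=S_0$.

\item \emph{Statement 1 holds.}

The top degree of $R_i$ is $2\dim X_i$. By Lemma \ref{type}, the type of $X_i$ is determined by whether $R_i^2$ has a nonzero null element.

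\item \emph{Statement 2 holds.}

The map $\Phi^H$ is real, so $\ov{R_i}=\ov{S_i}$. By Lemma \ref{generate}, conjugation by $\Phi^H$ restricts to an algebra isomorphism $\End M(X_i)\rightarrow\End M(Y_i)$. This is conjugation by a linear isomorphism $\phi_i:M(X_i)\rightarrow M(Y_i)$. The line $M^0(X_i)$ is the common kernel of the operators $\ov x$, for $x\in R_i$ of positive degree, so $\phi_i$ carries it to $M^0(Y_i)$. As $M^j=R^jM^0$, the map $\phi_i$ preserves the grading. Since the dimensions agree, it is even.

Now $\Phi^H$ and $\phi_0\otimes\dots\otimes\phi_r$ induce the same isomorphism on each $E_i$, and hence on $\End(M)$. So they are proportional. A rational tensor which is decomposable over $\CC$ is decomposable over $\QQ$. We may therefore rescale each $\phi_i$ to be a primitive element of the lattice $\mathrm{Hom}(K(X_i),K(Y_i))$. A tensor product of primitive elements is primitive, and so is $\Phi^H$, by (F3). Changing the sign of $\phi_0$ if necessary, we have $\Phi^H=\phi_0\otimes\dots\otimes\phi_r$. The determinant of $\Phi^H$ on these lattices is $\pm1$, and is a product of positive powers of the integers $\det\phi_i$. So each $\phi_i$ is an isomorphism of lattices.

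\item \emph{Statement 3 holds.}

Write $X=X_i\times X'$ and $\Phi^H=\phi_i\otimes\phi'$. Choose even rational classes $u,u'$ on $X'$ with $\langle u,u'\rangle\neq0$. By (F1),
$$\langle\phi_iv,\phi_iw\rangle\,\langle\phi'u,\phi'u'\rangle=\langle v,w\rangle\,\langle u,u'\rangle$$
for all $v,w\in M(X_i)$. So $\phi_i$ multiplies the pairing by a nonzero rational number. This number is positive, because $\phi_i$ is real and carries a volume form to a volume form, whilst the argument of the complex number $\langle\Omega,\ov\Omega\rangle$ depends only on the dimension. \qed
\end{itemize}

\ssection{4. Arbitrary partners.}

A Fourier--Mukai partner of a split variety need not be split: there is a simply connected Calabi--Yau threefold which is derived equivalent to a threefold with nontrivial finite fundamental group \cite{Sc}. Nevertheless, Proposition \ref{rigid} constrains every partner.

\begin{thm}\label{partner}
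Let $X$ be split, and let $Y$ be any variety with $D^b(X)\simeq D^b(Y)$. There is an embedding of graded algebras
$$H^*(X,\cO_X)\hookrightarrow H^*(Y,\cO_Y).$$
It is an isomorphism if every prime factor of $X$ has dimension at most five.
\end{thm}

We again identify $M(X)$ with $M(Y)$. The algebra $R$ now has a decomposition $R=R_0\otimes\dots\otimes R_r$ coming from $X$, and a bigrading coming from $Y$. \emph{For the rest of this section, the bigrading $R^{a,b}$ and the operator $L$ are those of $Y$.} Put $n_i=\dim X_i$, and
$$R_i^{a,b}=R_i\cap R^{a,b},\qquad U_i=\bigoplus_bR_i^{0,b}.$$

\begin{lem}\label{bigraded}
For each $i\geq0$ the following statements hold.
\begin{enumerate}
\item The algebra $R_i$ is the direct sum of the spaces $R_i^{a,b}$, and its socle has bidegree $(n_i,n_i)$.
\item The operator $L$ normalises $R_i$, and $(\ad L)^2$ embeds $R_i^{2,0}$ in $R_i^{0,2}$.
\item We have $H^*(Y,\cO_Y)=U_0\otimes\dots\otimes U_r$, and $U_i$ is a duality algebra of top degree $n_i$.
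\end{enumerate}
\end{lem}

\begin{proof}
Consider the two operators which multiply $H^{p,q}(Y)$ by $p$ and by $q$. Both belong to $\fg$, and their adjoint actions on $R^{a,b}$ are by $-a$ and $b$. By Proposition \ref{rigid} they normalise $R_i$, which is therefore bigraded.

Let $\mu$ be their sum, a real operator. Let $t$ span the socle of $R_i$, and let $(a,b)$ be its bidegree. Then $[\mu,t]=(b-a)t$, and by conjugation $[\mu,\ov t]=(b-a)\ov t$. On $M_i$, the operator $t$ carries $M_i^0$ isomorphically to $M_i^{2n_i}$, and kills the other components. So $\ov t\,t$ is a nonzero multiple of the projection $e$ onto $M_i^0$, and $[\mu,e]=2(b-a)e$. But then $[\mu,e^2]=4(b-a)e^2$. Since $e^2=e$, we have $a=b=n_i$. This proves 1.

The operator $L$ is real and normalises $R$, so it belongs to $\fg$, and normalises $R_i$. By the hard Lefschetz theorem, $L^2$ is injective on $H^{n-2,0}(Y)$. Statement 2 now follows from (\ref{lef}).

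The first degree in the bigrading is nonnegative, so $R^{0,*}$ is the tensor product of the $U_i$. Each $U_i$ is thus a duality algebra, of some top degree $d_i$, and $\sum d_i=\dim Y=\sum n_i$. By statement 1, the space $R_i^{0,d_i}$ is dual to $R_i^{n_i,n_i-d_i}$, so $d_i\leq n_i$. Hence $d_i=n_i$ for every $i$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{partner}.}
By Lemma \ref{bigraded}, it suffices to embed $H^*(X_i,\cO)$ in $U_i$ for each $i$, and to show the embedding is onto if $i=0$ or $n_i\leq5$.

The algebra $R_0$ is exterior on $R_0^{1,0}\oplus R_0^{0,1}$. So $U_0$ is exterior on $R_0^{0,1}$. Its top degree is $n_0$, whence $U_0\cong H^*(X_0,\cO)$.

Let $X_i$ be Calabi--Yau. The subalgebra $U_i^0\oplus U_i^{n_i}$ is isomorphic to $H^*(X_i,\cO)$. We have $U_i^1\subset R_i^1=0$. The elements of $U_i^2$ are null, by Lemma \ref{null} applied to $Y$, so $U_i^2=0$ by Lemma \ref{type}. By duality, $U_i$ vanishes in degrees $n_i-1$ and $n_i-2$ as well. When $n_i\leq5$, this accounts for all degrees between $0$ and $n_i$.

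Let $X_i$ be irreducible symplectic, with $n_i=2m$. Suppose that $U_i^2=0$. By Lemma \ref{bigraded}, we then have $R_i^2=R_i^{1,1}$, and $[L,R_i^2]\subset U_i^2=0$. Lemma \ref{null}, applied to $Y$, shows that $R_i^2$ has no nonzero null element. This contradicts Lemma \ref{type}. So there is a nonzero $\alpha\in U_i^2$. We have $\alpha^m\neq0$ by (S2), and $\alpha^{m+1}=0$ because $U_i$ has top degree $2m$. Thus $\alpha$ generates a copy of $H^*(X_i,\cO)$.

Furthermore, (S2) embeds $\mathrm{Sym}^mU_i^2$ in the line $U_i^{2m}$, so $U_i^2=\CC\alpha$. We also have $U_i^1=0$, and by duality $U_i^{2m-1}=0$. When $n_i\leq4$, it follows that $\alpha$ generates $U_i$. \qed

\ssection{5. Applications to Hodge numbers and K3 surfaces.}

The algebra $H^*(\cO)$ of a split variety depends only on the dimensions and types of its factors. The first statement of Theorem \ref{main} therefore has the following consequence.

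\begin{cor}
Let $X$ and $Y$ be derived equivalent split varieties; for example, let them be simply connected with trivial canonical bundle. Then $H^*(X,\cO_X)\cong H^*(Y,\cO_Y)$ as graded algebras, and $h^{0,k}(X)=h^{0,k}(Y)$ for every $k$.
\end{cor}

The other two statements give access to the rest of the Hodge diamond. In the next theorem, there is no restriction on the number of factors, or on the dimensions of the abelian and symplectic ones.

\begin{thm}
Let $X$ and $Y$ be derived equivalent split varieties. If the Calabi--Yau factors of $X$ have dimension at most five, then $h^{p,q}(X)=h^{p,q}(Y)$ for all $p$ and $q$.
\end{thm}

\begin{proof}
By the K\"unneth formula, it is enough to recover the Hodge numbers of a factor $Z$ from the data preserved by Theorem \ref{main}. For an abelian variety, the dimension suffices.

Let $Z$ be irreducible symplectic. The graded algebra $R(Z)\cong H^*(Z,\CC)$ is preserved, and we recover the Hodge numbers from it as in \cite{LL}, \cite{Ve}. The Lefschetz $\mathfrak{sl}_2$-triples of classes of degree two generate a Lie algebra, which depends only on this graded algebra. The derived subalgebra of its degree zero part is $\mathfrak{so}(H^2(Z,\CC),Q)$, and contains the operator which multiplies $H^{p,q}$ by $p-q$ (\emph{loc.\ cit.}). On $H^2$, that operator is semisimple with eigenvalues $2,-2,0,\dots,0$. All such elements are conjugate under the spin group, which acts on each $H^d(Z,\CC)$. So the multiplicities of its eigenvalues on $H^d(Z,\CC)$ are determined, and these are the Hodge numbers.

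Let $Z$ be Calabi--Yau, of dimension $n$. The numbers $m_j=\dim M^j(Z)$ are preserved, and so is the Euler number $e=\sum_j(-1)^{n+j}m_j$. As $c_1(Z)=0$, the formula of Libgober and Wood \cite{LW} reads
\begin{equation}\label{LW}
\sum_p(-1)^p\Bigl(p-\frac n2\Bigr)^2\chi(\Omega^p_Z)=\frac{ne}{12}.
\end{equation}

If $n=3$, then $m_2=h^{2,1}$ and $m_3=2+2h^{1,1}$.

If $n=4$, then $m_2=h^{3,1}$, $m_3=2h^{2,1}$ and $m_4=2+2h^{1,1}+h^{2,2}$. Formula (\ref{LW}) gives
$$-h^{1,1}+h^{2,1}-h^{3,1}=\chi(\Omega_Z^1)=8-e/6,$$
which determines $h^{1,1}$, and then $h^{2,2}$.

If $n=5$, then
$$m_2=h^{4,1},\quad m_3=2h^{3,1},\quad m_4=2h^{2,1}+h^{3,2},\quad m_5=2+2h^{1,1}+2h^{2,2}.$$
The form $\langle v,\ov w\rangle$ on $M^4=H^{2,1}\oplus H^{3,2}\oplus H^{4,3}$ is Hermitian. Its signature is preserved, by the third statement of Theorem \ref{main}. The summand $H^{2,1}\oplus H^{4,3}$ is hyperbolic. Its orthogonal complement $H^{3,2}$ is the orthogonal sum of $LH^{2,1}$ and the primitive part. By the Hodge--Riemann relations, the form is definite on these two spaces, with opposite signs which do not depend on $Z$. So $h^{3,2}-2h^{2,1}$ is determined, and with it $h^{2,1}$ and $h^{3,2}$. Finally, (\ref{LW}) gives
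$$-h^{1,1}+h^{2,1}-h^{3,1}+h^{4,1}=\chi(\Omega_Z^1)=-e/24,$$
which determines $h^{1,1}$, and then $h^{2,2}$.
\end{proof}

For smaller factors, no hypothesis on the partner is needed.

\begin{thm}
Let $X$ be a product of abelian varieties, K3 surfaces and Calabi--Yau threefolds. Every Fourier--Mukai partner of $X$ has the same Hodge numbers as $X$.
\end{thm}

\begin{proof}
Let $Y$ be a partner, and take up the notation of section 4. Since $h^{n-a,b}(Y)=\dim R^{a,b}$, it is enough to show that $\dim R_i^{a,b}=h^{n_i-a,b}(X_i)$ for every $i$. By Lemma \ref{bigraded}, the space $R_i^{a,b}$ is dual to $R_i^{n_i-a,n_i-b}$. By the proof of Theorem \ref{partner}, we have $U_i\cong H^*(X_i,\cO)$.

For the abelian factor, $R_0^1$ has dimension $2n_0$ and $R_0^{0,1}$ has dimension $n_0$. This determines the bigrading of the exterior algebra $R_0$.

For a K3 surface, $R_i^{0,2}$ and its dual $R_i^{2,0}$ are lines, and $R_i^{1,1}$ makes up the rest of $R_i^2$.

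For a Calabi--Yau threefold, $R_i^1=R_i^5=0$. We have $R_i^{0,2}=0$, and so $R_i^{2,0}=0$ by Lemma \ref{bigraded}. Thus $R_i^2=R_i^{1,1}$, and dually $R_i^4=R_i^{2,2}$. In degree three, $R_i^{0,3}$ and $R_i^{3,0}$ are lines, whilst $R_i^{1,2}$ and $R_i^{2,1}$ are dual. Each of the latter has dimension $(\dim R_i^3-2)/2=h^{1,1}(X_i)$.
\end{proof}

For K3 surfaces, the factorisation of $\Phi^H$ leads back from cohomology to categories.

\begin{thm}\label{K3}
In the situation of Theorem \ref{main}, if $X_i$ is a K3 surface, then $Y_i$ is a K3 surface and $D^b(X_i)\simeq D^b(Y_i)$.
\end{thm}

\begin{proof}
The variety $Y_i$ is irreducible symplectic of dimension two, hence a K3 surface. For such a surface the lattice $K$ is the Mukai lattice $H^*(-,\ZZ)$, which is unimodular. So the positive multiplier of the lattice isomorphism $\phi_i$ is $1$. As $\phi_i$ preserves $M^0=H^{2,0}$, it is a Hodge isometry of Mukai lattices. Two K3 surfaces with Hodge isometric Mukai lattices are derived equivalent \cite{Or}.
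\end{proof}

\begin{cor}
Let $X_1,\dots,X_r$ be K3 surfaces. A variety is derived equivalent to $X_1\times\dots\times X_r$ if and only if it is isomorphic to $Y_1\times\dots\times Y_r$, for K3 surfaces $Y_i$ with $D^b(Y_i)\simeq D^b(X_i)$.
\end{cor}

\begin{proof}
An external product of equivalences is an equivalence, which gives one direction. For the other, let $Y$ be a partner. By Theorem \ref{partner}, we have $\chi(\cO_Y)=2^r$. Let $\tilde Y\rightarrow Y$ be a split \'etale cover, of degree $d$, so that $\chi(\cO_{\tilde Y})=2^rd$.

The holomorphic Euler characteristic is $0$ for a nonzero abelian variety or a Calabi--Yau variety of odd dimension. It is $2$ for a Calabi--Yau variety of even dimension, and $m+1\leq2^m$ for an irreducible symplectic variety of dimension $2m$. Since $\tilde Y$ has dimension $2r$, we obtain $\chi(\cO_{\tilde Y})\leq2^r$. Hence $d=1$, and $Y$ is split. Theorems \ref{main} and \ref{K3} now apply.
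\end{proof}

\end{document}
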